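\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vKF}{vKF}

\title{Tverberg plus multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A35, 55M20, 57Q35}

\begin{document}

\begin{abstract}
The generalized van Kampen--Flores theorem, as sharpened by Blagojevi\'c, Frick \& Ziegler, finds $r$ low-dimensional $j$-wise disjoint faces with intersecting images for any continuous map $\Delta_N\to\R^d$, provided that $r$ is a prime power and $N+1>\frac{r-1}{j-1}(d+2)$. We determine the best constant that can replace $\frac{r-1}{j-1}$, for all prime powers $r$ and all $j$: it is the minimum of finitely many invariants of Borsuk--Ulam type. For almost all pairs $(r,j)$, whether or not $r$ is a prime power, we evaluate it in closed form and obtain the optimal $N$ up to an additive constant.

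The matching counterexamples come from a converse to the configuration space/test map scheme for high join powers, which needs neither the Whitney trick nor a metastable range.
\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve} and its topological version \cite{BSS,Oza} provide $r$ pairwise disjoint faces of a large simplex $\Delta_N$ whose images in $\R^d$ share a point. The generalized van Kampen--Flores theorem of Sarkaria \cite{Sar} and Volovikov \cite{Vol2} bounds the dimension of these faces and lets each vertex be used up to $j-1$ times. Blagojevi\'c, Frick \& Ziegler \cite{BFZ} proved it for prime powers $r$ under the condition $N+1>\frac{r-1}{j-1}(d+2)$. They noted that the constant cannot be lowered below $\lfloor\frac{r-1}{j-1}\rfloor$, and left open whether their own bound is necessary. Section~\ref{sec:history} reviews the background.

Here we find the right constant, which in general is neither of these two. In Section~\ref{sec:patterns} we define a number $\gamma(r,j)$ in terms of equivariant maps for $p$-groups. Our main result, Theorem~\ref{thm:main}, says that \emph{for every prime power $r$ and every $j$ the theorem holds with the condition $N+1>\gamma(r,j)(d+2)$, and fails in all large dimensions with any smaller constant.} The same constant works for any number of constraints (Theorem~\ref{thm:constraints}). It remains optimal for other values of $r$ as long as $\gamma(r,j)\le\frac r{j-1}$ (Theorem~\ref{thm:allr}).

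In Section~\ref{sec:explicit} we show that, as $r\to\infty$ through all integers,
\[
\gamma(r,j)=\min\Big\{\frac{m-1}{t}\ :\ m\text{ a prime power},\ t\ge1,\ \frac mt\ge\frac r{j-1}\Big\}
\]
for all but $o(r)$ values of $j$, and that for these pairs the least $N$ is $\gamma(r,j)\,d+O(1)$. For instance $\gamma(67,13)=\frac{16}3$, whereas the two earlier bounds are $5$ and $\frac{11}2$. The formula does have exceptions, and we exhibit one.

That $\gamma(r,j)$ suffices is a short application of known methods. The substance of the paper is the converse. It rests on two lemmas about maps with finite fibers, in Sections~\ref{sec:symmetry} and~\ref{sec:cutting}, which turn equivariant maps into actual counterexamples; see Section~\ref{sec:converse}. We do not settle the case $\gamma(r,j)>\frac r{j-1}$, which can only occur when $r$ is not a prime power.

\section{A brief history of the problem}\label{sec:history}

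Throughout, $r\ge j\ge2$ and $d\ge1$ are integers, maps are continuous, complexes are finite, and
\[
s:=j-1,\qquad \rho:=r/s>1.
\]
Faces $\sigma_1,\dots,\sigma_r$ are \emph{$j$-wise disjoint} if no vertex lies in $\sigma_i$ for more than $s$ indices~$i$. We write $\vKF(N,k,d)$ for the following statement, in which $k=\infty$ is allowed: \emph{every map $\Delta_N\to\R^d$ has $r$ $j$-wise disjoint faces of dimension at most $k$ whose images have a common point.}

As in \cite{BFZ}, a face may occur more than once. This does not affect the constants that we study, since adding a new vertex to each face makes the faces distinct, at the price of raising $N$ by $r$ and $k$ by $1$.

The starting point is \cite[Thm.~6.4]{BFZ}, which strengthens \cite{Sar,Vol2}:
\begin{compactitem}[\qquad]
\item {\sc Sharpened generalized van Kampen--Flores theorem.} \emph{If $r$ is a prime power, $k\ge\frac{r-1}rd$ and $N+1>\frac{r-1}{j-1}(d+2)$, then $\vKF(N,k,d)$ holds.}
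\end{compactitem}
How many vertices are really needed? An affine map suggested by Sarkaria gives the following; see \cite[Sect.~6]{BFZ}.
\begin{compactitem}[\qquad]
\item {\sc Sarkaria's example.} \emph{If $k<d$ and $N+1\le\lfloor\frac{r-1}{j-1}\rfloor(d+2)$, then $\vKF(N,k,d)$ fails.}
\end{compactitem}
For $j=2$ the bounds agree, and later work has concentrated on this case; see Joji\'c, Vre\'cica \& \v Zivaljevi\'c \cite{JVZ} and Blagojevi\'c, Frick \& Sadovek \cite{BFS} for faces of unequal dimensions. We know of no earlier work that narrows the gap for $j\ge3$.

Positive results in this area come from the nonexistence of equivariant maps. Let $W_m$ be the space of vectors in $\R^m$ with coordinate sum zero, on which $\Sym_m$ acts by permutations. We use the following form of a lemma from \cite{Vol1}; see also \cite{Oza}.
\begin{compactitem}[\qquad]
\item {\sc Volovikov's lemma.} \emph{Let $G=(\Z/p)^a$ act regularly on $[m]=\{1,\dots,m\}$. Then no $((m-1)D-1)$-connected $G$-complex has a $G$-map to $W_m^{\oplus D}\setminus\{0\}$.}
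\end{compactitem}
What happens for other groups? Avvakumov, Karasev \& Skopenkov \cite[Thm.~2.2]{AKS} extended a result of \"Ozaydin as follows.
\begin{compactitem}[\qquad]
\item {\sc Avvakumov--Karasev--Skopenkov theorem.} \emph{If $q\ge2$ is not a prime power, then every complex with a free simplicial $\Sym_q$-action has an $\Sym_q$-map to $W_q^{\oplus2}\setminus\{0\}$.}
\end{compactitem}
Does an equivariant map yield a counterexample? For pairwise disjoint faces of a $k$-complex, the Whitney trick of Mabillard \& Wagner \cite{MW1,MW2} shows that it does if $rd\ge(r+1)k+3$. This led to the counterexamples to the topological Tverberg conjecture in \cite{Fri,BFZ2,AKS}. In that range generic maps have no $(r+1)$-fold points. In our problem we must remove coincidences of several multiplicities at once, so we proceed differently.

\section{Patterns and their test maps}\label{sec:patterns}

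We write $|x|$ for the $\ell^1$-norm, which we use for all distances. A complex $K$ with vertex set $V\neq\emptyset$ is the set of points of norm $1$ in the cone
\[
\widehat K:=\{x\in\R^V_{\ge0}:\supp x\in K\}.
\]
The cone of the join $K^{*n}$ is the product $\widehat K^n$.

\begin{definition}[packings]
An $r$-tuple of points of $\R^V_{\ge0}$ is a \emph{packing} if their supports are $j$-wise disjoint. A map defined on $X\subseteq\R^V_{\ge0}$ \emph{separates} if it is non-constant on every nonzero packing in $X$. A subcomplex $\Sigma\subseteq K$ is \emph{unavoidable for} $f:K\to\R^d$ if every packing in $K$ on which $f$ is constant has an entry in $\Sigma$.
\end{definition}

Packings form a closed set, and a packing whose entries are all equal is zero. The statement $\vKF(N,k,d)$ says that no map $\Delta_N\to\R^d$ separates on the $k$-skeleton. Part (i) of the next lemma is the constraint method of \cite{BFZ}, which was observed independently by Gromov \cite{Gro}.

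\begin{lemma}[Constraints and cones]\label{lem:constraint}
Let $f:K\to\R^d$ be a map.
\begin{compactenum}[\rm(i)]
\item If $\Sigma_1,\dots,\Sigma_c$ are unavoidable for $f$ and $f$ separates on their intersection, then $(f,\dist(\cdot,\Sigma_1),\dots,\dist(\cdot,\Sigma_c))$ separates on $K$.
\item If $f$ separates on $K$, then $\hat f(x):=(|x|,|x|f(x/|x|))\in\R^{d+1}$, with $\hat f(0)=0$, separates on $\widehat K$.
\end{compactenum}
\end{lemma}

\begin{proof}
If the map in (i) is constant on a packing, then for each $i$ one entry lies in $\Sigma_i$, and hence all entries do. If $\hat f$ is constant on a nonzero packing, then its entries have equal norms, and rescaling gives a packing in $K$ on which $f$ is constant.
\end{proof}

For an $m$-tuple $z$ and a function $u:[r]\to[m]$, put $z_u:=(z_{u(1)},\dots,z_{u(r)})$. Permutations act on $m$-tuples by $(\pi z)_i=z_{\pi^{-1}(i)}$.

\begin{definition}[patterns]
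A \emph{pattern of degree $m\ge2$} is a pair $P=(G,w)$ of a transitive subgroup $G\le\Sym_m$ of prime power order and a function $w:[r]\to[m]$. An $m$-tuple $z$ \emph{follows $P$} if $z_{\pi w}$ is a packing for all $\pi\in G$.
\end{definition}

The degree of a pattern is a prime power. A tuple $z$ follows $P$ if and only if for each vertex $v$ the set $\{i:v\in\supp z_i\}$ is a face of the $G$-complex
\[
\Sigma_P:=\{A\subseteq[m]:\#(\pi w)^{-1}(A)\le s\text{ for all }\pi\in G\}.
\]
Averaging over $G$ gives
\begin{equation}\label{eq:average}
\#A\le m/\rho\qquad\text{for all }A\in\Sigma_P.
\end{equation}
The idea of extracting $r$ faces from a symmetric family of $m$ faces by means of such a complex is due to Frick \& Sober\'on \cite[Sect.~4]{FS}, for $j=2$ and $G=\Z/p$. (The main proof of that preprint has a gap, recorded in its erratum. We use none of its results.)

Let $C_P(K)$ be the $G$-space of all $z\in\widehat K^m$ that follow $P$ and satisfy $\sum_i|z_i|=1$. In particular, $C_P(\Delta_{n-1})=\Sigma_P^{*n}$. We compare two numbers:
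\begin{align*}
e(K)&:=\min\{D:\text{some map }\widehat K\to\R^D\text{ separates}\},\\
e_P(K)&:=\min\{D:\text{there is a $G$-map }C_P(K)\to W_m^{\oplus D}\setminus\{0\}\}.
\end{align*}

\begin{lemma}\label{lem:test}
We have $e_P(K)\le e(K)\le\#V$, and both numbers are subadditive under joins.
\end{lemma}

\begin{proof}
The inclusion $\widehat K\to\R^V$ separates. Let $F:\widehat K\to\R^D$ separate and let $z\in C_P(K)$. As $G$ is transitive, some packing $z_{\pi w}$ is nonzero. So $(F(z_1),\dots,F(z_m))$ is non-constant, and its projection to $W_m^{\oplus D}$ is nonzero. For subadditivity, take the product of two separating maps (compare \cite[Lemma~5.2]{BFZ2}), or the join of two $G$-maps.
\end{proof}

Consequently the limits
\[
\bar e(K):=\lim_{n\to\infty}\frac{e(K^{*n})}n,\qquad
\bar e_P(K):=\lim_{n\to\infty}\frac{e_P(K^{*n})}n
\]
exist, they equal the corresponding infima, and $\bar e_P(K)\le\bar e(K)$.

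\begin{definition}[the constant $\gamma$]
For a pattern $P=(G,w)$ of degree $m$, let
\[
\beta_P:=\frac1{\bar e_P(\pt)}=\sup\Big\{\frac nD:\text{there is a $G$-map }\Sigma_P^{*n}\to W_m^{\oplus D}\setminus\{0\}\Big\}\in[1,\infty].
\]
We put $\gamma=\gamma(r,j):=\inf_P\beta_P$.
\end{definition}

\begin{lemma}\label{lem:upper}
If $m$ is a prime power and $t\ge1$ is an integer with $m\lfloor s/t\rfloor\ge r$, then $\gamma\le\frac{m-1}t$. In particular, $\gamma\le\frac{r-1}{j-1}$ if $r$ is a prime power.
\end{lemma}

\begin{proof}
Let $G$ be elementary abelian and regular on $[m]$, and choose $w$ with fibers of size at most $\lfloor s/t\rfloor$. Then $\Sigma_P$ contains the $(t-1)$-skeleton of $\Delta_{m-1}$, whose $n$-fold join is $(tn-2)$-connected. Volovikov's lemma excludes a $G$-map when $tn>(m-1)D$.
\end{proof}

\begin{theorem}[Constraints with multiplicities]\label{thm:constraints}
Let $r\ge j\ge2$, $c\ge0$ and $N+1>\gamma(d+1+c)$. If $\Sigma_1,\dots,\Sigma_c$ are unavoidable for $f:\Delta_N\to\R^d$, then $\Sigma_1\cap\dots\cap\Sigma_c$ contains $r$ $j$-wise disjoint faces whose images have a common point.
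\end{theorem}

\begin{proof}
Otherwise $e(\Delta_N)\le d+1+c$ by Lemma~\ref{lem:constraint}. Then Lemma~\ref{lem:test} gives $\beta_P\ge(N+1)/(d+1+c)$ for every pattern $P$.
\end{proof}

For $j=2$ and prime powers $r$ this is the constraint theorem of \cite[Sect.~4]{BFZ}.

\section{Reducing the symmetry of a finite fiber}\label{sec:symmetry}

We now work towards a converse. Our first lemma shows that patterns are the only symmetries that matter, up to a cover whose size does not depend on any dimension.

Let $\mathcal Z_m$ be the set of $m$-tuples $z$ of \emph{distinct} points of $\R^V_{\ge0}$ such that $z_u$ is a packing for some $u:[r]\to[m]$. A \emph{slice} is a pair $(G,Y)$, with $G\le\Sym_m$ and $Y\subseteq\mathcal Z_m$ compact, such that $\pi Y=Y$ for $\pi\in G$ and $\pi Y\cap Y=\emptyset$ for $\pi\notin G$. A $G$-map from $Y$ to an $\Sym_m$-space extends to an $\Sym_m$-map on the \emph{orbit} $\Sym_mY$.

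\begin{lemma}[Key lemma \#1]\label{lem:key1}
For $m\ge2$ there is a number $c(r,m)$ with the following property. Let $Z\subseteq\mathcal Z_m$ be compact and $\Sym_m$-invariant. For each pattern $P$ of degree $m$, let $U_P$ be a neighborhood in $Z$ of the set of tuples in $Z$ that follow $P$. Then $Z$ is the union of the orbits of at most $c(r,m)$ slices $(G,Y)$, for each of which either $G$ is intransitive, or $Y\subseteq U_P$ for some pattern $P=(G,w)$.
\end{lemma}

\begin{proof}
We show by induction on $\#G$ that the orbit of any slice $(G,Y)$ in $Z$ is such a union, with a bound that depends only on $r$, $m$ and $G$. The lemma is the case $(\Sym_m,Z)$. For intransitive $G$ there is nothing to prove.

First note that the induction hypothesis applies whenever there is a $G$-map $\varphi:Y\to E\setminus E^G$, where $E$ is an orthogonal representation depending only on $r$, $m$ and $G$. Indeed, by projecting and normalizing we may assume that $\varphi$ takes values in the unit sphere of $(E^G)^\perp$. Each point of this sphere has a proper stabilizer $H<G$, and a closed $H$-invariant neighborhood $B$ with $\pi B\cap B=\emptyset$ for $\pi\in G\setminus H$. Finitely many of the sets $GB$, chosen independently of $Y$, cover the sphere. The corresponding pairs $(H,\varphi^{-1}(B))$ are slices with smaller groups, and their orbits have union $\Sym_mY$.

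Suppose that $G$ is transitive and $q=\#G$ is not a prime power. The action on the compact space $Y$ is free, so there is a $G$-map $Y\to G^{*a}$ for some $a$. The regular action embeds $G$ in $\Sym_q$, and thus $G^{*a}$ in $\Sym_q^{*a}$. The Avvakumov--Karasev--Skopenkov theorem yields a $G$-map $Y\to W_q^{\oplus2}\setminus\{0\}$. Since $(W_q^{\oplus 2})^G=\{0\}$, we are done.

Suppose that $G$ is transitive of prime power order. For each of the $m^r$ functions $w$, the tuples in $Y$ that follow $(G,w)$ form a compact $G$-invariant set. Choose an open $G$-invariant neighborhood $O_w$ of this set in $Y$ whose closure lies in $U_{(G,w)}$. The slices $(G,\overline{O_w})$ are as required. On the remaining slice $Y_0=Y\setminus\bigcup_wO_w$ define
\[
\varphi(z):=\big(\dist(z_u,\{\text{packings}\})\big)_{u:[r]\to[m]}.
\]
This is a $G$-map to a permutation representation. For each $z\in Y_0$ some coordinate $\varphi(z)_w$ vanishes. If $\varphi(z)$ were fixed by $G$, then all $\varphi(z)_{\pi w}$ would vanish, and $z$ would follow $(G,w)$. So $\varphi$ avoids the fixed subspace, and induction applies.
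\end{proof}

\section{Cutting finite fibers}\label{sec:cutting}

Finite fibers are supplied by general position. The argument is classical and goes back to Hurewicz \cite{Hur}.

\begin{lemma}[General position]\label{lem:generic}
Let $X$ be a complex. Every map $X\to\R^d$ can be uniformly approximated by maps that are \emph{generic} in the following sense: any $m\ge2$ distinct points $z_1,\dots,z_m$ in one fiber satisfy
\[
\sum_{i=1}^m(\#\supp z_i-1)\ge(m-1)d.
\]
\end{lemma}

\begin{proof}
Fix $m$ and $\eps>0$, and consider the condition only for points at mutual distances at least $\eps$. By compactness it is open. It is also dense. To see this, take a fine subdivision, of mesh less than $\eps/2$, and approximate by a simplexwise affine map with generic vertex images. The points $z_i$ lie in pairwise disjoint simplices of the subdivision, of dimensions at most $\#\supp z_i-1$, and the images of these can meet only if the dimensions add up to at least $(m-1)d$. Now apply Baire's theorem.
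\end{proof}

We want to add coordinates that cut up every fiber containing a packing. Lemma~\ref{lem:key1} provides boundedly many ways to do so, but using them all side by side would cost too many coordinates. Instead we proceed in rounds, and use at most one of them on each fiber in each round.

\begin{lemma}[Key lemma \#2]\label{lem:key2}
For $M\ge1$ there is a number $Q=Q(r,M)\ge1$ with the following property. Let $X\subseteq\R^V_{\ge0}\setminus\{0\}$ be compact, let $f:X\to\R^d$ have fibers of at most $M$ points, let $H_1,\dots,H_L\subseteq X$ be closed unions of fibers, and let $D\ge1$. Assume that for every $l$ and every pattern $P=(G,w)$ of degree $m\le M$, the space
\[
T_{P,l}:=\{z\in H_l^m: z\text{ follows $P$ and consists of distinct points of one fiber}\}
\]
has a $G$-map to $W_m^{\oplus D}\setminus\{0\}$. Then there is a map $g:X\to\R^{DL}$ such that every packing on which $(f,g)$ is constant lies in fewer than $Q$ of the sets $H_l$.
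\end{lemma}

\begin{proof}
We view elements of $W_m^{\oplus D}$ as $m$-tuples of vectors in $\R^D$. An equivariant map from a closed invariant subset of $X^m$ to this space extends equivariantly to $X^m$, by Tietze's theorem and averaging.

\smallskip\noindent\emph{Step 1: Pieces and scales.}
Put $\eps_1=1$. For $m=1,\dots,M$ in turn, we choose some compact sets in $X^m$, called pieces, and then a number $0<\eps_{m+1}<\eps_m/2$.

For $\eta\ge0$ let $Z^m(\eta)$ be the set of all $z\in X^m$ such that
\begin{compactitem}
\item the entries of $z$ lie in one fiber of $f$, at mutual distances at least $\eps_m$, and
\item there is a packing in $X$ each entry of which is within distance $\eta$ of an entry of $z$.
\end{compactitem}
These sets are compact and $\Sym_m$-invariant, and they decrease to $Z^m(0)\subseteq\mathcal Z_m$ as $\eta\to0$. Since $0\notin X$, the set $Z^1(0)$ is empty. So for $m=1$ we take no pieces, and choose $\eps_2$ with $Z^1(\eps_2)=\emptyset$.

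Let $m\ge2$. For each pattern $P=(G,w)$ of degree $m$ and each $l$, restrict the given $G$-map to the compact set $T_{P,l}\cap Z^m(0)$, and extend it to a $G$-map $\varphi_{P,l}:X^m\to W_m^{\oplus D}$. The set
\[
U_P:=\{z\in Z^m(0):\varphi_{P,l}(z)\ne0\text{ for all $l$ with }z\in H_l^m\}
\]
is open in $Z^m(0)$, because the $H_l$ are closed. It contains all tuples of $Z^m(0)$ that follow $P$.

Apply Lemma~\ref{lem:key1}. For each resulting slice $(G,Y)$ and each $l$ there is a $G$-map $Y\to W_m^{\oplus D}$ without zeros on $Y\cap H_l^m$: take $\varphi_{P,l}$ if $Y\subseteq U_P$, and a nonzero $G$-fixed constant if $G$ is intransitive. Extend it to an $\Sym_m$-map $\psi_{Y,l}:X^m\to W_m^{\oplus D}$. The invariant open sets
\[
O_Y:=\{z\in X^m:\psi_{Y,l}(z)\ne0\text{ for all $l$ with }z\in H_l^m\}
\]
cover $Z^m(0)$, and hence cover $Z^m(\eta)$ for some $\eta>0$. Write $Z^m(\eta)$ as a union of compact invariant sets $Z_Y\subseteq O_Y$. These are the pieces.

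Rescale the maps so that for $z\in Z_Y\cap H_l^m$ two entries of $\psi_{Y,l}(z)$ are at distance at least $2$. Then choose $\eps_{m+1}<\min(\eta,\eps_m/2)$ so small that moving each entry of $z$ by less than $\eps_{m+1}$ moves each entry of each $\psi_{Y,l}(z)$ by less than $1$.

List all pieces as $Z_1,\dots,Z_Q$ in order of nondecreasing $m$. By adding empty pieces we make $Q\ge1$ depend only on $r$ and $M$. Let $\psi_{a,l}$ denote the maps that belong to $Z_a$.

\smallskip\noindent\emph{Step 2: Ranks.}
Call $S\subseteq X$ \emph{bad} if it lies in a fiber of $f$ and contains the entries of a packing. Let $m$ be the largest integer such that $S$ contains $m$ points at mutual distances at least $\eps_m$. By maximality, for any such tuple $z$,
\begin{equation}\label{eq:dense}
\text{every point of $S$ is at distance less than $\eps_{m+1}$ from an entry of $z$.}
\end{equation}
Hence $z\in Z^m(\eps_{m+1})$, so $z$ belongs to a piece. Define $\rank S\ge1$ to be the largest $a$ such that $S$ contains the entries of a tuple in $Z_a$. Tuples in $Z_{\rank S}$ have length exactly $m$, so those with entries in $S$ satisfy \eqref{eq:dense}. The rank does not increase on passing to a bad subset.

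\smallskip\noindent\emph{Step 3: Rounds.}
Let $\nu_l(S)$ be the number of sets among $H_1,\dots,H_l$ that contain $S$. We construct maps $g_1,\dots,g_L:X\to\R^D$ such that, for each $l$, every bad fiber $S$ of $f_l:=(f,g_1,\dots,g_l)$ satisfies
\begin{equation}\label{eq:invariant}
\rank S+\nu_l(S)\le Q.
\end{equation}
For $l=0$ this is clear, and for $l=L$ it proves the lemma.

Suppose that $f_{l-1}$ has been constructed. Let $A_a$ be the set of tuples in $Z_a$ whose entries lie in a bad fiber $S$ of $f_{l-1}$ with $S\subseteq H_l$ and $\nu_{l-1}(S)\ge Q-a$. This set is compact, since the $H_i$ are closed and the values of $f_{l-1}$ on its bad fibers form a compact set. By \eqref{eq:invariant} for $l-1$, such a fiber $S$ has rank exactly $a$. Consider the compact set
\[
\Gamma:=\{(z_i,\psi_{a,l}(z)_i):1\le a\le Q,\ z\in A_a,\ z_i\text{ an entry of }z\}\subseteq X\times\R^D.
\]

We claim that $|y-y'|<1$ whenever $(x,y),(x,y')\in\Gamma$. The two points come from tuples $z,z'$ that share the entry $x$. So these tuples lie in the same fiber of $f_{l-1}$, and therefore in the same $A_a$. By \eqref{eq:dense} and $2\eps_{m+1}<\eps_m$, some reordering of $z$ differs from $z'$ by less than $\eps_{m+1}$ in each entry, and it has $x$ in the same position as $z'$. The claim follows from equivariance and the choice of $\eps_{m+1}$.

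By the claim and compactness, every point of $X$ has a neighborhood $U$ and a vector $y_U$ such that $|y-y_U|<1$ for all $(x,y)\in\Gamma$ with $x\in U$. A partition of unity gives a map $g_l:X\to\R^D$ with $|g_l(x)-y|<1$ for all $(x,y)\in\Gamma$. By our rescaling, $g_l$ is non-constant on every tuple in every $A_a$.

Now let $S'$ be a bad fiber of $f_l$. It lies in a bad fiber $S$ of $f_{l-1}$, say of rank $a$, and $\nu_l(S')=\nu_l(S)$. If $a+\nu_l(S)\le Q$, then $S'$ satisfies \eqref{eq:invariant}. Otherwise $S\subseteq H_l$ and $\nu_{l-1}(S)=Q-a$. Then all tuples of $Z_a$ with entries in $S$ belong to $A_a$, so none of them has all its entries in $S'$. Thus $\rank S'\le a-1$, and \eqref{eq:invariant} holds again.
\end{proof}

\section{A converse to the test map scheme}\label{sec:converse}

For a complex $K$ let
\[
\kappa(K):=\tfrac1r\max\{\#\sigma_1+\dots+\#\sigma_r:\sigma_1,\dots,\sigma_r\in K\text{ are $j$-wise disjoint}\},
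\]
where empty faces are allowed. Every packing in $K^{*n}$ has an entry whose support has at most $\kappa(K)n$ vertices. Note that $\kappa(\pt)=1/\rho$.

\begin{theorem}[Completeness of patterns]\label{thm:converse}
Let $K$ be a complex, and write $\bar e=\bar e(K)$ and $\kappa=\kappa(K)$. If $\bar e>\kappa$, then $\bar e=\bar e_P(K)$ for some pattern $P$ of degree at most $\bar e/(\bar e-\kappa)$.
\end{theorem}

The idea is that an optimal separating map on a high join power has spare codimension. It therefore still has finite fibers after we attach a few more factors and perturb. Lemma~\ref{lem:key2} then treats the new factors at the cost predicted by the test maps.

\begin{proof}
Let $M=\lfloor\bar e/(\bar e-\kappa)\rfloor$, so that $(M+1)\kappa<M\bar e$, and let $Q=Q(r,M)$. Suppose that $\bar e_P(K)<\bar e$ for each of the finitely many patterns of degree at most $M$. Then there are integers $b,D\ge1$ with
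\begin{equation}\label{eq:seed}
e_P(K^{*b})\le D\quad\text{for all these patterns,}\qquad D+1<b\bar e.
\end{equation}
Choose an integer $a$ with $(M+1)\kappa(a+b)<M\bar ea$.

Let $L$ be large and $n=(a+b)L$. Write points of $\widehat K^n$ as $x=(x^0,x^1,\dots,x^L)$, with $x^0\in\widehat K^{aL}$ and $x^1,\dots,x^L\in\widehat K^b$. Let $X\subseteq K^{*n}$ be the subcomplex of faces with at most $\kappa n$ vertices. It is unavoidable for every map. Choose a separating map
\[
F:\widehat K^{aL}\to\R^d,\qquad d=e(K^{*aL})\ge\bar eaL.
\]
Put $R=Qb\,\#V$. Using a Vandermonde matrix, choose a linear map $A$ from the space of vectors $(x^1,\dots,x^L)$ to $\R^R$ that is injective on each coordinate subspace of dimension at most $R$.

We claim that for some $\eps>0$ no packing $(x_1,\dots,x_r)$ in $X$ has all of the following properties:
\begin{compactenum}[\rm(a)]
\item the points $F(x_i^0)$ are at mutual distances at most $2\eps$;
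\item $A$ is constant on the packing;
\item for all but fewer than $Q$ indices $l\ge1$, we have $|x_i^l|\le\eps$ for all $i$.
\end{compactenum}
By compactness it is enough to exclude $\eps=0$. In that case (a) forces $x_i^0=0$ for all $i$, since $F$ separates. Then (b) and (c) force $x_1=\dots=x_r$, which is impossible for a nonzero packing. This proves the claim.

Let $f_0:X\to\R^d$ be generic and within $\eps$ of $x\mapsto F(x^0)$. Its fibers have at most $M$ points, because $(M+1)\kappa n<M\bar eaL\le Md$. Put
\[
f(x):=(f_0(x),|x^1|,\dots,|x^L|),\qquad H_l:=\{x\in X:|x^l|\ge\eps\}.
\]
If $z\in H_l^m$ follows a pattern $P$, then $(z_1^l,\dots,z_m^l)$ is nonzero and follows $P$. Normalizing it gives an equivariant map $T_{P,l}\to C_P(K^{*b})$. So by \eqref{eq:seed} the hypothesis of Lemma~\ref{lem:key2} holds, and we obtain $g:X\to\R^{DL}$.

A packing on which $(f,g,A)$ is constant would satisfy (a), (b) and (c). Hence $(f,g,A)$ separates on $X$. Extend this map to $K^{*n}$ and apply both parts of Lemma~\ref{lem:constraint}. This gives
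\[
e(K^{*(a+b)L})\le e(K^{*aL})+(D+1)L+R+2.
\]
Here $R$ does not depend on $L$. Dividing by $L$ and letting $L\to\infty$, we get $(a+b)\bar e\le a\bar e+D+1$, which contradicts \eqref{eq:seed}.
\end{proof}

\section{The optimal generalized van Kampen--Flores theorem}\label{sec:main}

We apply Theorem~\ref{thm:converse} to a point, whose join powers are the simplices.

\begin{theorem}[Arbitrary number of faces]\label{thm:allr}
Let $r\ge j\ge2$.
\begin{compactenum}[\rm(i)]
\item If $\gamma(d+2)<N+1<\rho(k+2)$, then $\vKF(N,k,d)$ holds.
\item If $0<\gamma'<\min(\gamma,\rho)$, then for all large $d$ the statement $\vKF(N,\infty,d)$ fails for $N+1=\lceil\gamma'(d+2)\rceil$.
\item If $\gamma<\rho$, then $\gamma=\beta_P$ for a pattern $P$ of degree at most $\rho/(\rho-\gamma)$.
\end{compactenum}
In particular, the constant in Theorem~\ref{thm:constraints} is best possible whenever $\gamma\le\rho$.
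\end{theorem}

\begin{proof}
(i) A packing without an entry in the $k$-skeleton would give $r(k+2)\le s(N+1)$. So the $k$-skeleton is unavoidable, and Theorem~\ref{thm:constraints} applies with $c=1$.

(ii) Let $\bar e=\bar e(\pt)$. By Theorem~\ref{thm:converse}, either $\bar e\le1/\rho$ or $\bar e=1/\beta_P\le1/\gamma$ for some $P$. In both cases $\bar e\gamma'<1$. Hence $e(\Delta_N)=(\bar e+o(1))(N+1)\le d$ for large $d$. Restrict a separating map from the cone to $\Delta_N$.

(iii) We have $\bar e\ge\sup_P\bar e_P(\pt)=1/\gamma>1/\rho$. By Theorem~\ref{thm:converse} the supremum is attained and equals $\bar e$, and the degree bound there becomes $\rho/(\rho-\gamma)$.
\end{proof}

\begin{theorem}[Generalized van Kampen--Flores, optimal]\label{thm:main}
Let $r$ be a prime power and $2\le j\le r$. Then $\gamma=\gamma(r,j)$ is the minimum of $\beta_P$ over the finitely many patterns of degree at most $r$, and $\gamma\le\frac{r-1}{j-1}$. If
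\[
k\ge\tfrac{r-1}rd\qquad\text{and}\qquad N+1>\gamma\,(d+2),
\]
then every continuous map $\Delta_N\to\R^d$ has $r$ $j$-wise disjoint faces of dimension at most $k$ whose images have a common point.

With any smaller constant in place of $\gamma$ this is false for all large $d$, even if the dimension of the faces is not restricted.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper} we have $\gamma\le\frac{r-1}s<\rho$, and so $\rho/(\rho-\gamma)\le r$. The first and last assertions thus follow from Theorem~\ref{thm:allr}(iii) and (ii).

For the middle one, if $s(N+1)>(r-1)(d+2)$ we use \cite[Thm.~6.4]{BFZ}. Otherwise $s(N+1)\le(r-1)(d+2)<r(k+2)$, and Theorem~\ref{thm:allr}(i) applies.
\end{proof}

\section{Evaluating the constant}\label{sec:explicit}

What is the value of $\gamma$? Define
\[
\alpha:=\inf\Big\{\frac{m-1}t: m\text{ a prime power},\ t\ge1\text{ an integer},\ m\ge\rho t\Big\}.
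\]
Large primes $m$ show that $\alpha\le\rho$. Every pair in this set satisfies $\frac{m-1}t\ge\rho-\frac1t$, so the infimum is attained if $\alpha<\rho$. Below, a quotient with denominator $0$ is read as $\infty$.

\begin{lemma}\label{lem:lower}
A pattern $P$ of degree $m$ satisfies
\[
\beta_P\ge\min\Big\{\frac{m'-1}{\lfloor m'/\rho\rfloor}: m'>1,\ m'\mid m\Big\}.
\]
In particular, $\gamma\ge\alpha$.
\end{lemma}

\begin{proof}
Let $n/d$ be at most the right-hand side, and let $f:\Delta_{n-1}\to\R^d$ be generic. For $z\in C_P(\Delta_{n-1})$, let $y_i\in\R^{d+1+m}$ consist of $\hat f(z_i)$ and the increasing list of the distances from $z_i$ to $z_1,\dots,z_m$. This defines an equivariant map.

Suppose that all $y_i$ are equal. Then $z$ consists of $m'>1$ distinct points, each repeated $m/m'$ times, which after rescaling lie in one fiber of $f$. By \eqref{eq:average}, each vertex lies in at most $\lfloor m'/\rho\rfloor$ of their supports. Genericity gives $n\lfloor m'/\rho\rfloor-m'\ge(m'-1)d$, a contradiction. Hence $e_P(\Delta_{n-1})\le d+1+m$. Now let $d\to\infty$.
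\end{proof}

When general position alone excludes all patterns, Lemma~\ref{lem:key2} costs only a bounded number of coordinates. This gives sharper error terms. It also gives the best factor in the bound on $k$, which for $j\ge3$ can be smaller than $\frac{r-1}r$.

\begin{theorem}[Explicit bounds]\label{thm:explicit}
For all $r\ge j\ge2$ there is a constant $C$ such that the following hold.
\begin{compactenum}[\rm(i)]
\item If $m$ is a prime power and $m\lfloor s/t\rfloor\ge r$, then $\vKF(N,k,d)$ holds for $k\ge\frac{m-1}md$ and $N+1>\frac{m-1}t(d+2)$.
\item If $\alpha<\rho$, then $\vKF(N,\infty,d)$ fails for $N+1\le\alpha(d-C)$.
\item Let $q$ be the least prime power with $q\ge\rho$. Then $\vKF(N,k,d)$ holds for large $N$ if $k\ge\frac{q-1}qd$, and fails for all $N$ if $k<\frac{q-1}q(d-C)$.
\end{compactenum}
\end{theorem}

\begin{proof}
(i) We have $t<m$, so \cite[Thm.~6.4]{BFZ} applies with $(m,t+1)$ in place of $(r,j)$. Repeat each of the $m$ faces $\lfloor s/t\rfloor$ times. The case $(m,t)=(q,1)$ gives the first half of (iii).

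For the counterexamples, let $X\subseteq\Delta_N$ be a subcomplex of dimension at most $k$ with $(M+1)k<Md'$. Suppose that every prime power $m$ satisfies
\begin{equation}\label{eq:count}
mk<(m-1)d'\qquad\text{or}\qquad(N+1)\lfloor m/\rho\rfloor\le(m-1)d'.
\end{equation}
A generic map $X\to\R^{d'}$ has fibers of at most $M$ points. By \eqref{eq:average} and \eqref{eq:count}, no tuple of distinct points in a fiber follows a pattern. Apply Lemma~\ref{lem:key2} with $D=1$, $L=Q$ and all $H_l=X$. It gives a separating map $X\to\R^{d'+Q}$, which we extend to $\Delta_N$.

(ii) Choose $M$ with $(M+1)\alpha\le M\rho$, let $N+1\le\alpha d'$, and let $X$ consist of the faces with at most $(N+1)/\rho$ vertices. Then $(M+1)\dim X<Md'$, and the second alternative in \eqref{eq:count} holds by the definition of $\alpha$. As $X$ is unavoidable, Lemma~\ref{lem:constraint}(i) gives a separating map $\Delta_N\to\R^{d'+Q+1}$.

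(iii) Let $k<\frac{q-1}qd'$, let $X$ be the $k$-skeleton, and take $M=q-1$. The first alternative in \eqref{eq:count} holds for $m\ge q$. The second holds for prime powers $m<q$, since then $\lfloor m/\rho\rfloor=0$.
\end{proof}

Call $(r,j)$ \emph{regular} if $\alpha<\rho$ and $\alpha=\frac{m-1}t$ for a prime power $m$ and an integer $t\ge1$ with $m\lfloor s/t\rfloor\ge r$.

\begin{corollary}[Closed form]\label{cor:closed}
If $(r,j)$ is regular, with $m$ as above, then $\gamma=\alpha$, and for $k\ge\frac{m-1}md$ the least $N$ for which $\vKF(N,k,d)$ holds is $\alpha d+O(1)$. Moreover:
\begin{compactenum}[\rm(i)]
\item If $q=\lceil\rho\rceil$ is a prime power, then $(r,j)$ is regular. For $\frac{q-1}qd\le k<d$, the statement $\vKF(N,k,d)$ then holds if and only if $N+1>\lfloor\frac{r-1}{j-1}\rfloor(d+2)$.
\item As $r\to\infty$, the pair $(r,j)$ is regular for all but $o(r)$ values of $j$.
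\end{compactenum}
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower} and Theorem~\ref{thm:explicit}.

(i) If $m\ge\rho t>(q-1)t$, then $\frac{m-1}t\ge q-1=\lfloor\frac{r-1}s\rfloor$. So the pair $(q,1)$ attains $\alpha$. Combine Theorem~\ref{thm:explicit}(i) with Sarkaria's example.

(ii) Regard $\alpha$ as a function of $x=1/\rho=s/r$, and fix an irrational $x_0\in(0,1)$. By Vinogradov's theorem \cite{Vin}, the fractional parts of $mx_0$ for primes $m$ are dense in $[0,1]$. Choose a prime $m_0$ for which this fractional part is less than $x_0$. Then $t_0=\lfloor m_0x_0\rfloor$ satisfies $t_0/m_0<x_0$ and $(m_0-1)/t_0<1/x_0$.

It follows that for $x$ near $x_0$ the difference $\rho-\alpha$ is bounded away from $0$. So only finitely many pairs $(m,t)$ compete for $\alpha$, and none of them has $t/m=x_0$. Hence a single pair attains $\alpha$ on a small closed interval around $x_0$, and $t/m<x$ throughout this interval. For $s/r$ in the interval and $r$ large, we get $m\lfloor s/t\rfloor\ge r\cdot\frac{mx}t-m\ge r$. Finitely many such intervals cover $(0,1)$ up to a set of arbitrarily small measure.
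\end{proof}

\begin{example}
The pair $(17,4)$ is regular, with $\gamma=\frac{16}3$ attained at $(m,t)=(17,3)$. So here the bound of \cite{BFZ} is optimal up to an additive constant, and the bound suggested by Sarkaria's example is insufficient although $r$ is prime.

The pair $(67,13)$ is regular too, with the same $(m,t)$. Its constant $\gamma=\frac{16}3$ lies strictly between $\lfloor\frac{r-1}{j-1}\rfloor=5$ and $\frac{r-1}{j-1}=\frac{11}2$.
\end{example}

The last two examples show that neither Lemma~\ref{lem:upper} nor Lemma~\ref{lem:lower} is always sharp, so the patterns are really needed in Theorem~\ref{thm:main}.

\begin{example}
For $(r,j)=(27,6)$, the best bound from Lemma~\ref{lem:upper} is $\frac{26}5$. Take instead $G=\Z/11$, and let $w$ have fibers of sizes $2,3,2,\dots,3,2$ in cyclic order. Then $\Sigma_P$ contains the $11$-cycle. (Such cycles go back to Vu\v ci\'c \& \v Zivaljevi\'c \cite{VZ}; see also \cite[Sect.~3]{FS}.) The $n$-fold join of this cycle is $S^{2n-1}$, so Volovikov's lemma gives $\beta_P\le5$.

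By Theorem~\ref{thm:main} and Sarkaria's example, $\gamma=5$, and the condition $N+1>5(d+2)$ is necessary and sufficient for $\frac{26}{27}d\le k<d$.
\end{example}

\begin{example}
For $(r,j)=(109,9)$ we have $\alpha=\frac{40}3$, but $\gamma=\frac{27}2=\frac{r-1}{j-1}$. Indeed, the only solutions of $\frac{109}8t\le m<\frac{27}2t+1$ in positive integers are $(m,t)=(14,1)$ and $(41,3)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}, it remains to consider patterns of degree $41$. For these, $G=\Z/41$ and $\dim\Sigma_P\le2$.

Let $\omega(i)=\#w^{-1}(i)$, and let $A$ be a triangle of $\Sigma_P$. The $41$ numbers $\sum_{i\in A}\omega(i+h)$, for $h\in\Z/41$, are at most $8$ and add up to $327=41\cdot8-1$. So one of them is $7$ and the others are $8$. This function of $h$ has no vanishing Fourier coefficient, and hence neither has $\omega$. Therefore $A$ is determined by the position of the $7$, and $\Sigma_P$ has at most one orbit of triangles.

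The three edges of a triangle in $\Z/41$ cannot all be translates of each other. So one of them is a translate of neither of the others, and it lies in only one triangle of the orbit. Thus $\Sigma_P$ collapses equivariantly to a graph. The $n$-fold join of this graph is a free $G$-complex of dimension at most $2n-1$, which maps equivariantly to the $(40D-2)$-connected space $W_{41}^{\oplus D}\setminus\{0\}$ if $n\le20D$. Hence $\beta_P\ge20$.
\end{example}

Two questions remain. Our counterexamples need finite fibers, and general position provides them only for $N$ below about $\rho d$.

\begin{question}
Is the constant in Theorem~\ref{thm:constraints} also best possible when $\gamma(r,j)>\frac r{j-1}$?
\end{question}

For pairs that are not regular, we have expressed $\gamma$ through finitely many limits $\beta_P$ when $\gamma<\rho$, but we have no general method to evaluate these limits.

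\begin{question}
If $r$ is a prime power, is $\gamma(r,j)$ always of the form $\frac{m-1}t$ with $m$ a prime power and $t=\lfloor m/\rho\rfloor$?
\end{question}

\end{document}
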